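\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cs}{\mathbin{\sharp}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Dissolving knot surgeries and fiber sums]
{Dissolving knot surgeries and fiber sums with a single vanishing cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Suppose that a collection of disjoint square zero tori in a smooth $4$-manifold $X$ has simply connected complement, and that one of the tori has a vanishing cycle, in any direction. We prove that knot surgeries and logarithmic transforms along these tori, with arbitrary gluing maps, do not change $X\cs\CP$. We also give a version for complements which are not simply connected, and a version for fiber sums of any genus. As an application, all sufficiently long fiber sums of a simply connected Lefschetz fibration with a section are almost completely decomposable.
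\end{abstract}

\maketitle

\section{Introduction}

Many exotic $4$-manifolds are constructed by removing a neighborhood of a surface and gluing in another piece. A basic example is the knot surgery of R.~Fintushel and R.~Stern~\cite{FS98}. Let $T$ be an embedded torus of square $0$ in a $4$-manifold $X$, and let $W=X-\Int\nu T$ be its exterior. For a knot $K\subset S^3$ with exterior $E(K)$, put $Y_K=S^1\times E(K)$. The group $H_1(\partial Y_K)$ has a basis consisting of the circle factor $s$, the meridian $m$ and the Seifert longitude $\ell$. A \emph{knot surgery $4$-manifold} is
\[
X_K=W\cup_\phi Y_K ,
\]
where $\phi$ sends $\ell$ to the meridian of $T$. This condition does not determine $\phi$. We use the letters $s,m,\ell$ also for their images under $\phi$. Throughout, manifolds are smooth, connected and oriented. Four-manifolds may have boundary, and $\cong$ denotes an orientation preserving diffeomorphism.

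By a theorem of C.~T.~C.~Wall~\cite{Wall}, homeomorphic closed simply connected $4$-manifolds become diffeomorphic after enough connected sums with $S^2\times S^2$. For knot surgery, S.~Akbulut~\cite{Ak02} and D.~Auckly~\cite{Au} showed that one $S^2$-bundle summand suffices, and R.~\.I.~Baykur and N.~Sunukjian~\cite{BS} obtained such results for logarithmic transforms. It is a more delicate question whether a single $\CP$ suffices, and the answer depends on the orientation of $X$. H.~Choi, J.~Park and K.-H.~Yun~\cite{CPY} proved that $X_K\cs\CP\cong X\cs\CP$ when $T$ lies in a double node neighborhood whose two vanishing cycles are glued to $m$. Akbulut observed that one vanishing cycle glued to $m$ is enough~\cite[Remark~1.2]{CPY}. Baykur~\cite{Ba} reached the same conclusion when $W$ is simply connected and $T$ meets a $(-1)$-sphere transversely in one point.

Each of these results uses a disk in $W$ with a prescribed boundary, namely $m$ in the first two and $\ell$ in the third. In this article we remove that restriction. Identify $\partial\nu T$ with $\mathbb R^3/\Z^3$. Every primitive class in $\Z^3$ is represented by a \emph{linear circle}, which is framed by a constant normal vector field. The \emph{framing} of a disk in $W$ bounded by a linear circle is the Euler number of its normal bundle relative to this field. By a \emph{vanishing cycle} of $T$ we mean any linear circle which bounds an embedded disk of framing $-1$ in $W$. For example, a regular fiber of a fishtail neighborhood has a vanishing cycle.

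\begin{thm}\label{Thm-1}
Suppose that $T$ has a vanishing cycle $v$ and that $m$ is null-homotopic in $W$. Suppose also that either $v=\pm m$, or the image of $\pi_1(\partial\nu T)$ in $\pi_1(W)$ is cyclic. Then, for every knot $K$,
\[
X_K\cs\CP\cong X\cs\CP
\]
by a diffeomorphism which is the identity on $\partial X$.
\end{thm}

This contains the three results above. Some condition on $\pi_1(W)$ is needed: if $X$ is a fishtail neighborhood and $v=s$, then $\pi_1(X_K)$ is the group of $K$. When $W$ is simply connected, only the existence of a vanishing cycle remains as a hypothesis. In that case the gluing map may be completely arbitrary, and the vanishing cycle may even belong to a different torus.

\begin{thm}\label{Thm-2}
Let $T_1,\dots,T_r\subset X$ be disjoint tori of square $0$ whose union has simply connected exterior $W$. Suppose that $T_1$ has a vanishing cycle, with disk in $W$. Let $X'$ be obtained by replacing each $\nu T_i$ with $Y_{K_i}$, using any knots $K_i$ and any diffeomorphisms $\partial Y_{K_i}\to\partial\nu T_i$. Then $X'\cs\CP\cong X\cs\CP$.
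\end{thm}

Since $Y_U=T^2\times D^2$ for the unknot $U$, Theorem~\ref{Thm-2} includes logarithmic transforms of every multiplicity and direction.

Knot surgery is a fiber sum along a torus, and there is a corresponding result in every genus. Let $F\subset X$ be a closed surface. A \emph{vanishing cycle} of $F$ over a simple closed curve $c\subset F$ is a section of the circle bundle $\partial\nu F|_c$ which bounds an embedded disk in the exterior of $F$, of framing $-1$ relative to the torus $\partial\nu F|_c$. The vanishing cycles of a Lefschetz fibration are examples.

\begin{thm}\label{Thm-3}
Let $F_i\subset X_i$, $i=1,2$, be closed surfaces of genus $g\geq1$ with opposite self-intersection numbers. Suppose that $X_1-F_1$ and $X_2$ are simply connected, and that $F_1$ has a vanishing cycle over a nonseparating curve. Then every fiber sum $Z$ of $X_1$ and $X_2$ along these surfaces satisfies
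\[
Z\cs\CP\;\cong\;X_1\cs X_2\cs 2g\,\CP\cs(2g-1)\,\CPb .
\]
\end{thm}

R.~Mandelbaum~\cite{Ma} proved this formula when $F_1$ meets a $(-1)$-sphere transversely in one point, which forces $X_1$ to be a blow-up. Theorem~\ref{Thm-3} also applies when both summands are minimal.

A closed simply connected $4$-manifold $M$ is \emph{completely decomposable} if it is a connected sum of copies of $\CP$ and $\CPb$. It is \emph{almost completely decomposable} (ACD) if $M\cs\CP$ is completely decomposable. By Wall's theorem there is a least integer $w(M)\geq0$ such that $M\cs w(M)(\CP\cs\CPb)$ is completely decomposable. Simply connected elliptic surfaces are ACD~\cite{Mo}, and so are the manifolds $E(n)_K$~\cite{CPY,Ba}. Choi, Park and Yun asked whether all simply connected Lefschetz fibrations over $S^2$ are ACD. We obtain the following partial answer.

\begin{cor}\label{Cor-1}
Let $X_1,\dots,X_n$ be simply connected Lefschetz fibrations over $S^2$ of fiber genus $g\geq1$, each having a section. Let $Z$ be their fiber sum, with arbitrary gluing maps. Then $Z$ is ACD in each of the following cases:
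\begin{itemize}
\item[(a)] every $X_i$ is ACD;
\item[(b)] $(n-1)(2g-1)\geq w(X_i)$ for every $i$.
\end{itemize}
In particular, for any such fibration $X$ and all sufficiently large $n$, every fiber sum of $n$ copies of $X$ is ACD.
\end{cor}

Finally we consider framings other than $-1$. The next theorem determines the framings for which knot surgery is always dissolved by copies of $\CP$.

\begin{thm}\label{Thm-4}
Suppose that $m$ bounds an embedded disk of framing $n$ in $W$.
\begin{itemize}
\item[(a)] If $n\in\{0,-1,-2,-4\}$, then $X_K\cs\CP\cong X\cs\CP$ for every $K$.
\item[(b)] If $n\leq0$, then $X_K\cs|n|\CP\cong X\cs|n|\CP$ for every $K$.
\item[(c)] For each $n>0$ there is an example, with $X$ closed and $W$ simply connected, in which $X_K\cs k\CP\not\cong X\cs k\CP$ for all $k\geq0$ and all knots $K$ with Alexander polynomial $\Delta_K\neq1$.
\end{itemize}
\end{thm}

\begin{rem}
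The use of $\CP$ to turn a vanishing disk into a disk of framing $0$ is Akbulut's observation mentioned above. For related arguments on elliptic surfaces see \cite{Mo,Go91}. Lemmas~\ref{Lem-zero}, \ref{Lem-twist} and \ref{Lem-Norman} are known, and we include short proofs. Apart from the case $n=-2$, Theorem~\ref{Thm-4} follows quickly from known results. The main new step is to compress a torus in $\partial W$ along the disk of framing $0$. The resulting sphere produces such disks in other directions (Lemma~\ref{Lem-key}), and it also makes a cancellation possible in Mandelbaum's cobordism (Proposition~\ref{Prop-sum}). The cases that we leave open are listed in Remark~\ref{Rem-open}.
\end{rem}

\section{Disks bounded by linear circles}\label{Section-2}

In this section $W$ is any $4$-manifold with boundary. Disks in $W$ are proper, and immersions are generic. The framing of an immersed disk with framed boundary is again the relative Euler number of its normal bundle. An immersed sphere is \emph{odd} if its normal Euler number is odd, or equivalently if $w_2(W)$ is nonzero on it.

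\subsection{Smooth operations given by a disk}

Fix a component $T^3$ of $\partial W$. The diffeomorphisms constructed in this subsection are the identity on all other components of $\partial W$. The first lemma is due to Akbulut~\cite{Ak02,Ak10}; see also M.~Tange~\cite{Ta}.

\begin{lem}\label{Lem-zero}
Let $s,m,\ell$ be any basis of $H_1(T^3)$, and use it to glue both $Y_K$ and $Y_U$ to $W$. If $m$ bounds an embedded disk of framing $0$ in $W$, then $W\cup Y_K\cong W\cup Y_U$.
\end{lem}

\begin{proof}
The Seifert framing of $K$ gives an embedding $j_K\colon T^2\times D^2\to S^1\times S^3$ onto $S^1\times\nu K$. Its exterior is $Y_K$, and $\partial D^2$ corresponds to $m$. Choose a disk $d\subset T^2$ and put $V=(T^2-\Int d)\times D^2$. Since the given disk has framing $0$, a tubular neighborhood $h$ of it is a $2$-handle attached to $Y_K$ in the same way as $j_K(d\times D^2)$. Hence
\[
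Y_K\cup h\;\cong\;(S^1\times S^3)-\Int j_K(V).
\]
The rest of $W$ is attached along $\partial V$ by a map which does not depend on $K$. So it is enough to show that $j_K|_V$ and $j_U|_V$ are ambient isotopic.

Crossing changes take the $0$-framed knot $K$ to an unknot with even framing. Further crossing changes, made in small curls, reduce this framing to $0$. Thus $j_K$ and $j_U$ are homotopic through immersions. Now $V$ is a regular neighborhood of a wedge of two circles. By general position in dimension four, the regular homotopy can be perturbed to be an isotopy on this wedge, and hence on a small neighborhood of it. Shrink $V$ into that neighborhood and apply the isotopy extension theorem.
\end{proof}

The second lemma is the standard monodromy trick for a fishtail neighborhood; see \cite[Section~8.3]{GS} and \cite{Go10}.

\begin{lem}\label{Lem-twist}
Let $u,b,c$ be a basis of $H_1(T^3)$, and suppose that $u$ bounds an embedded disk of framing $\pm1$ in $W$. Then the linear map $(u,b,c)\mapsto(u,b+u,c)$ of $T^3$ extends to a diffeomorphism of $W$.
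\end{lem}

\begin{proof}
Attach $T^2\times D^2$ to $W$ so that $T^2$ is spanned by $u,b$ and $\partial D^2=c$. A regular neighborhood of the union of $T^2\times D^2$ and the disk is a fishtail neighborhood, with reversed orientation if the framing is $+1$. Move $T^2\times D^2$ once around the singular fiber by an ambient isotopy supported in this neighborhood. It returns to itself by the product of $\mathrm{id}_{D^2}$ and the monodromy $(u,b)\mapsto(u,b\pm u)$. Restrict the final map of the isotopy, or its inverse, to $W$.
\end{proof}

Call $T^3$ \emph{flexible} in $W$ if every linear circle in it bounds embedded disks of all framings in $W$.

\begin{lem}\label{Lem-flex}
If $T^3$ is flexible in $W$, then the diffeomorphism type of $W\cup_\phi Y_K$ depends neither on $K$ nor on the diffeomorphism $\phi\colon\partial Y_K\to T^3$.
\end{lem}

\begin{proof}
Every diffeomorphism of $T^3$ is isotopic to a linear one, so Lemma~\ref{Lem-zero} allows us to replace $K$ by $U$. Elementary matrices generate $SL(3,\Z)$. By Lemma~\ref{Lem-twist}, every orientation preserving diffeomorphism of $T^3$ therefore extends over $W$. Finally, reflection in the circle factor is an orientation reversing diffeomorphism of $Y_U$.
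\end{proof}

\subsection{From one disk to another}\label{Sub-sphere}

We use R.~Norman's trick~\cite{No} in the following form.

\begin{lem}\label{Lem-Norman}
Let $S\subset\Int W$ be an embedded sphere of square $0$ such that $W-S$ contains an odd immersed sphere. Suppose that a framed circle in $\partial W$ bounds an immersed disk $\Delta$ meeting $S$ transversely in one point. Then, for every $n\in\Z$, it bounds an embedded disk of framing $n$ meeting $S$ transversely in one point.
\end{lem}

\begin{proof}
After tubing $\Delta$ to the odd sphere in $W-S$ if necessary, its framing has the parity of $n$. A local kink changes the framing by $\pm2$, so we may assume that the framing is $n$. Given a double point of $\Delta$, take a parallel copy $S'$ of $S$ and an arc in $\Delta$ from the double point to the point $\Delta\cap S'$, avoiding $S$ and the other double points. The arc leaves the double point along one sheet. Tube the other sheet to $S'$, using the normal circle bundle of $\Delta$ over the arc. This removes the double point and creates no new one. The new disk still meets $S$ once. Its framing is unchanged, because $S'$ has trivial normal bundle. Repeat until the disk is embedded.
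\end{proof}

We now construct the sphere to which this lemma will be applied. Let $R\subset\partial W$ be an embedded torus. Suppose that an essential circle $v\subset R$ bounds an embedded disk $D\subset W$ of framing $0$ relative to $R$. Choose a collar $\partial W\times[0,2]$ which meets $D$ in $v\times[0,2]$, and put $D'=D-v\times[0,1)$. The normal field of $v$ in $R$ extends to a nowhere zero normal field of $D$. It thickens $D'$ to a $3$-dimensional $2$-handle attached to $R\times[0,1]$, and we get an embedded $3$-manifold
\begin{equation}\label{Eq-C}
C=(R\times[0,1])\cup(D'\times[-1,1]),\qquad \partial C=R\sqcup S .
\end{equation}
Here $S=S(R,D)$ is a sphere in $\Int W$. It is homologous to $R$, so it has square $0$.

Outside the collar, $S$ lies in a thin tubular neighborhood of $D$. Deleting the collar does not change the diffeomorphism type of the pair $(W,D)$. This gives two properties of $S$.
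\begin{itemize}
\item[(S1)] Let $u\subset\partial W-v$ be a circle which meets $R$ transversely in $j$ points and is null-homotopic in $W-D$. Then $u$ bounds an immersed disk meeting $S$ in exactly $j$ points. It consists of $u\times[0,2]$ and a null-homotopy outside the collar.
\item[(S2)] If $W-D$ contains an odd immersed sphere, then so does $W-S$.
\end{itemize}

Call an embedded disk $D\subset W$ \emph{good} if it has framing $0$ and $\pi_1(W-D)\to\pi_1(W)$ is an isomorphism. The second condition holds whenever some immersed sphere meets $D$ transversely in one point, since the meridian of $D$ is then null-homotopic in $W-D$.

\begin{lem}\label{Lem-key}
Suppose that $W$ contains an odd immersed sphere. Let $T^3$ be a component of $\partial W$, and let $v,u,b$ be a basis of $H_1(T^3)$ such that $v$ bounds a good disk $D$ and $u$ is null-homotopic in $W$. Let $R\supset v$ be the linear torus spanned by $v$ and $b$. Then the sphere $S(R,D)$ and the circle $u$ satisfy the hypotheses of Lemma~\ref{Lem-Norman}. In particular $u$ bounds embedded disks of all framings, including a good disk.
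\end{lem}

\begin{proof}
Choose the linear circle $u$ so that its only intersection point with $R$ is not on $v$. As $D$ is good, $u$ is null-homotopic in $W-D$. By (S1) it bounds an immersed disk meeting $S=S(R,D)$ once.

Let $R'\supset u$ be the linear torus spanned by $u$ and $b$. It meets $v$ in one point. Cut $R'$ along $u$, cap it off with two copies of a null-homotopy of $u$ in $W-D$, and push the result into $\Int W$. We obtain an immersed sphere $G$ which meets $D$ transversely in one point. Since $G$ is homologous to $R'$, it is not odd. Take an odd sphere in $W$, and remove its intersections with $D$ by tubing it to copies of $G$ along arcs in $D$. The result is an odd sphere in $W-D$, and (S2) gives one in $W-S$.

Thus Lemma~\ref{Lem-Norman} applies. The disk of framing $0$ which it provides meets $S$ once, so it is good.
\end{proof}

To iterate Lemma~\ref{Lem-key} we need an elementary fact. Call two vectors in $\Z^3$ \emph{adjacent} if they are two members of a basis.

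\begin{lem}\label{Lem-chain}
Let $A\subset\Z^3$ be a subgroup such that $\Z^3/A$ is cyclic, and let $v,v'\in A$ be primitive in $\Z^3$. Then there is a sequence $v=u_0,u_1,\dots,u_k=v'$ in $A$, with $k\geq1$, whose consecutive terms are adjacent.
\end{lem}

\begin{proof}
The homomorphism $\Z^3/\Z v\to\Z^3/A$ has free abelian domain of rank two and cyclic target, so it factors through $\Z$. Its kernel therefore contains a primitive vector. Hence $v$ lies in a rank two direct summand $P$ of $\Z^3$ with $P\subset A$. Choose $P'\ni v'$ in the same way. Then $P\cap P'$ is a nonzero direct summand, so it contains a primitive vector. By the Euclidean algorithm, any two primitive vectors of $\Z^2$ are joined by a sequence of positive length in which consecutive terms form a basis. Apply this in $P$ and then in $P'$.
\end{proof}

\section{Proofs of the theorems}\label{Section-3}

For an exterior $W$ we write $W^+=W\cs\CP$. Suppose that $v$ is a vanishing cycle. Tubing its disk to a line in $\CP$ gives an embedded disk $D\subset W^+$ of framing $0$. A second line is an odd sphere which meets $D$ transversely in one point. Therefore
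\begin{equation}\label{Eq-start}
\text{$v$ bounds a good disk in $W^+$, and $W^+$ contains an odd sphere.}
\end{equation}

\subsection{Knot surgery}

\begin{proof}[Proof of Theorem~\ref{Thm-1}]
We claim that $m$ bounds a good disk in $W^+$. If $v=\pm m$, this is \eqref{Eq-start}. Otherwise let $A$ be the kernel of $\pi_1(\partial\nu T)\to\pi_1(W^+)$. It contains $v$ and $m$, and the quotient by $A$ is cyclic. Lemma~\ref{Lem-chain} gives a sequence of adjacent vectors in $A$ from $v$ to $m$. By \eqref{Eq-start} and Lemma~\ref{Lem-key}, each term in turn bounds a good disk in $W^+$. This proves the claim. Now Lemma~\ref{Lem-zero} gives
\[
X_K\cs\CP=W^+\cup Y_K\cong W^+\cup Y_U\cong X\cs\CP,
\]
and these diffeomorphisms are the identity on $\partial X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-2}]
Write $\partial_iW=\partial\nu T_i$. Since $W$ is simply connected, the preceding argument applies with $A=\Z^3$ and with any linear circle of $\partial_1W$ in place of $m$. Thus every linear circle of $\partial_1W$ bounds a good disk in $W^+$, and $\partial_1W$ is flexible in $W^+$. By Lemma~\ref{Lem-flex}, we may change the piece glued to $\partial_1W$ as we wish without changing $X\cs\CP$ or $X'\cs\CP$.

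Extend the vanishing cycle to a basis $v,u,b$. In both manifolds, replace the piece glued to $\partial_1W$ by a copy of $T^2\times D^2$ with $\partial D^2=u$. Put $W'=W^+\cup(T^2\times D^2)$. By Lemma~\ref{Lem-flex}, it remains to show that $\partial_iW$ is flexible in $W'$ for each $i\geq2$.

Let $S\subset W^+$ be the sphere of Lemma~\ref{Lem-key}. Its complement contains an odd sphere, and $u$ bounds an immersed disk in $W^+$ which meets $S$ once. Capping off this disk in $T^2\times D^2$ gives an immersed sphere $G\subset W'$ which meets $S$ once. Since $W'$ is simply connected, so is $W'-S$. Any linear circle in $\partial_iW$ therefore bounds an immersed disk in $W'-S$. Tube this disk to $G$ and apply Lemma~\ref{Lem-Norman}.
\end{proof}

\subsection{Fiber sums}

If $S$ is an embedded sphere of square $0$ in a $4$-manifold $M$, let $M/S$ denote the result of replacing its neighborhood $S^2\times D^2$ by $D^3\times S^1$. This depends only on the isotopy class of $S$, and $M$ is obtained from $M/S$ by surgery on a circle. We recall a fact due to Wall (see \cite[Section~5.2]{GS}). Surgery on a circle in a simply connected $4$-manifold $N$ yields $N\cs(S^2\times S^2)$ or $N\cs\CP\cs\CPb$, and these two are diffeomorphic if $N$ is not spin. Consequently,
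\begin{equation}\label{Eq-Wall}
\text{if the result of the surgery is not spin, then it is } N\cs\CP\cs\CPb .
\end{equation}

\begin{prop}\label{Prop-sum}
Let $Z=W_1\cup W_2$ be a fiber sum of $M_1$ and $M_2$ along closed surfaces $F_i\subset M_i$ of genus $g\geq1$ with exteriors $W_i$. Suppose that $W_1$ is simply connected and not spin, and that $M_2$ is simply connected. Suppose that, for some nonseparating curve $c\subset F_1$, a section of $\partial\nu F_1|_c$ bounds a good disk $D\subset W_1$. Then
\[
Z\cong M_1\cs M_2\cs(2g-1)(\CP\cs\CPb).
\]
\end{prop}

\begin{proof}
The gluing map extends to an orientation reversing isomorphism of disk bundles $\nu F_1\to\nu F_2$. We use it to identify both with one bundle $\nu$ over a surface $F$. Choose a disk $d\subset F$ which meets $c$ in an arc, and put
\[
F_0=F-\Int d,\qquad \alpha=c\cap F_0,\qquad V=\nu|_{F_0}\cong F_0\times D^2 .
\]
Following Mandelbaum~\cite{Ma}, consider
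\[
L=(M_1-\Int V)\cup_{\partial V}(M_2-\Int V).
\]
We shall compare three spheres of square $0$ in $L$.

\smallskip
\noindent\emph{Step 1: the sphere $\Sigma$.}
We have $M_i-\Int V=W_i\cup(d\times D^2)$. The two copies of $d\times D^2$ in $L$ form a product neighborhood of the sphere $\Sigma=d\cup_\partial d$. Its exterior consists of $W_1$ and $W_2$ glued along $F_0\times S^1$. Attaching $D^3\times S^1$ completes the gluing over $d\times S^1$. Hence $L/\Sigma\cong Z$.

\smallskip
\noindent\emph{Step 2: the sphere $B$.}
Since $c$ is nonseparating, $V$ is the union of a $0$-handle and $2g$ one-handles, the last of which has cocore $\alpha\times D^2$. Put $B=\partial(\alpha\times D^2)\subset\partial V$. If we form $L$ using only the $0$-handle in place of $V$, we get $M_1\cs M_2$. The two copies of each $1$-handle form a copy of $S^1\times D^3$ in $M_1\cs M_2$. Including that $1$-handle in $V$ performs surgery on this copy, and the belt sphere of the surgery is the boundary of the cocore. So $L/B$ is obtained from $M_1\cs M_2$ by surgery on $2g-1$ circles. As $M_1\cs M_2$ is simply connected and not spin,
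\begin{equation}\label{Eq-B}
L/B\cong M_1\cs M_2\cs(2g-1)(\CP\cs\CPb).
\end{equation}

\smallskip
\noindent\emph{Step 3: the sphere $S$.}
Let $R=\partial\nu|_c$, and let $C\subset W_1$ and $S=S(R,D)$ be as in \eqref{Eq-C}. Consider the $3$-manifold
\[
C\cup\big((c\cap d)\times D^2\big)\subset M_1-\Int V\subset L .
\]
It consists of $R\times[0,1]$ with a $2$-handle attached to $R\times\{1\}$ along a section and a $2$-handle attached to $R\times\{0\}$ along a circle fiber. These two curves meet once in $R$, so this $3$-manifold is $S^2\times[0,1]$. Its boundary is $S\sqcup B$. Hence $S$ and $B$ are isotopic in $L$, and $L/S\cong L/B$.

\smallskip
\noindent\emph{Step 4: cancellation.}
The sphere $S$ lies in $\Int W_1$, so it is disjoint from $\Sigma$. Let $N$ be the result of surgery on both, so that $N\cong Z/S$. We claim that $N$ is simply connected. It suffices to prove that $Z-S$ is simply connected.

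Let $\mu$ be a circle fiber of $\partial\nu$ disjoint from $R$. Since $M_2$ is simply connected, $\mu$ normally generates $\pi_1(W_2)$. It follows that $Z$ is simply connected, and so $\pi_1(Z-S)$ is normally generated by a meridian of $S$. As $W_1-D$ is simply connected, (S1) shows that $\mu$ is null-homotopic in $W_1-S$. Hence every loop in $W_2$ is null-homotopic in $Z-S$. Since $c$ is nonseparating, there is a circle $u\subset\partial\nu-\partial D$ which meets $R$ transversely in one point. By (S1), $u$ is freely homotopic in $W_1-S$ to a meridian of $S$. But $u$ lies in $W_2$, so this meridian is trivial in $\pi_1(Z-S)$. The claim follows.

Each of $L/\Sigma$ and $L/S$ is obtained from $N$ by surgery on one circle. The first is not spin because it contains $W_1$, and the second is not spin by \eqref{Eq-B}. By \eqref{Eq-Wall},
\[
Z\cong L/\Sigma\cong N\cs\CP\cs\CPb\cong L/S\cong L/B ,
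\]
and \eqref{Eq-B} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-3}]
By \eqref{Eq-start}, Proposition~\ref{Prop-sum} applies to $M_1=X_1\cs\CP$ and $M_2=X_2$. Their fiber sum is $Z\cs\CP$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor-1}]
Let $F$ be a regular fiber of $X_i$. The section shows that the meridian of $F$ is null-homotopic in $X_i-F$, so $X_i-F$ is simply connected. On the other hand, $H_1(X_i-F)$ is the quotient of $H_1(F)\neq0$ by the classes of the vanishing cycles. Hence some vanishing cycle is nonseparating. The partial fiber sums are simply connected by van Kampen's theorem. Adding the $X_i$ one at a time and applying Theorem~\ref{Thm-3}, we obtain by induction
\[
Z\cs\CP\cong X_1\cs\cdots\cs X_n\cs\CP\cs k(\CP\cs\CPb),\qquad k=(n-1)(2g-1).
\]
In case (a), each $X_i\cs\CP$ is completely decomposable and again has a $\CP$ summand. In case (b), each $X_i\cs k(\CP\cs\CPb)$ is completely decomposable and again has $k(\CP\cs\CPb)$ as a summand. In either case the $X_i$ can be dissolved one after another.
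\end{proof}

\subsection{Other framings}

\begin{proof}[Proof of Theorem~\ref{Thm-4}]
Tubing a disk to a line or to a smooth conic in a $\CP$ summand raises its framing by $1$ or by $4$, respectively. Together with Lemma~\ref{Lem-zero}, this proves (b), and it proves (a) for $n\neq-2$.

Let $n=-2$, and let $D$ be the given disk. Extend the constant normal field along $m$ to a normal field of $D$ with a single zero, and use it to push $D$ off to a disk $D'$. We can arrange that, in oriented local coordinates $(z,w)\in\mathbb C^2$ near the zero, $D$ is $\{w=0\}$ and $D'$ is $\{w=\bar z^{2}\}$. In $\CP$, the line $\{w=0\}$ and the conic $\{w=z^2\}$ meet only at the origin. Form $W^+$ by removing small balls about these two points and identifying their boundaries by the orientation reversing map $(z,w)\mapsto(\bar z,w)$. This joins $D$ to the line and $D'$ to the conic. We obtain two disjoint embedded disks in $W^+$, bounded by parallel copies of $m$, with framings $-1$ and $+2$.

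As in \cite{CPY}, we now change one crossing at a time. Suppose that $K'$ is obtained from $K$ by a crossing change, that is, by $\pm1$-surgery on an unknot $\gamma$ bounding a disk which meets $K$ in two points of opposite sign. As $\gamma$ has linking number $0$ with $K$, this surgery preserves both $m$ and $\ell$. The disk gives a pair of pants $P$ in the exterior of $K\cup\gamma$, bounded by the longitude $\lambda$ of $\gamma$ and two meridians of $K$. After an isotopy in a collar of $\partial W^+$, the two disks above are bounded by these meridians in $\{\mathrm{pt}\}\times P$. The vector field tangent to the circle factor of $Y_K$ is normal to $\{\mathrm{pt}\}\times P$, and it gives the constant framing on all three boundary circles. Hence $\lambda$ bounds an embedded disk of framing $-1+2=1$ in the exterior of the torus $S^1\times\gamma\subset X_K\cs\CP$.

The manifold $X_{K'}\cs\CP$ is obtained by regluing a neighborhood of this torus by the linear map which fixes $s$ and $\lambda$ and adds $\pm\lambda$ to the meridian of $\gamma$. By Lemma~\ref{Lem-twist} this map extends over the exterior. So $X_{K'}\cs\CP\cong X_K\cs\CP$, and (a) follows by unknotting $K$.

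For (c), let $T$ be a regular fiber in a cusp neighborhood in $E(2)$, and choose the gluing so that $m$ is a vanishing cycle. In $\overline{E(2)}$ its disk has framing $+1$. Hence $m$ bounds an embedded disk of framing $n$ in the exterior of $T$ in $X=\overline{E(2)}\cs(n-1)\CP$, and this exterior is simply connected. Reversing the orientation of $X_K\cs k\CP$ gives $E(2)_K\cs j\CPb$, where $j=n-1+k$. The Seiberg--Witten invariant of $E(2)_K$ is $\Delta_K(\exp(2[T]))$ by \cite{FS98}. By the blow-up formula, the number of basic classes of $E(2)_K\cs j\CPb$ is $2^j$ times the number of nonzero coefficients of $\Delta_K$. Therefore
\begin{equation}\label{Eq-SW}
E(2)_K\cs j\CPb\not\cong E(2)\cs j\CPb\qquad\text{for all $j\geq0$, if $\Delta_K\neq1$.}
\end{equation}
This proves (c).
\end{proof}

\section{Examples}

We apply the theorems to three constructions of Fintushel and Stern. We then show that the vanishing cycle in Theorem~\ref{Thm-1} cannot be omitted, even if we are allowed to choose the orientation of $X$ and the number of summands.

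\medskip

\noindent\textbf{Link surgery case:}
For $i=1,\dots,r$, let $T_i\subset X_i$ be a torus of square $0$ which has a vanishing cycle and a simply connected exterior $W_i$. Given a link $L=L_1\cup\dots\cup L_r$ in $S^3$ with exterior $E(L)$, let $X_L$ be obtained by gluing the $W_i$ to the boundary components of $S^1\times E(L)$ by arbitrary diffeomorphisms. These manifolds are simply connected, and the link surgery of \cite{FS98} is a special case. We claim that
\[
X_L\cs\CP\cong X_1\cs\cdots\cs X_r\cs r\,\CP\cs(r-1)\,\CPb .
\]
For $r=1$ this is Theorem~\ref{Thm-2}. For $r>1$ put $L'=L-L_r$. Then $X_L\cs\CP$ is the fiber sum of $X_{L'}$, along $S^1\times L_r$, with a manifold $M=W_r^+\cup(T^2\times D^2)$. By Theorem~\ref{Thm-2} and its proof, $M\cong X_r\cs\CP$ and every linear circle bounds a good disk in $W_r^+$. Proposition~\ref{Prop-sum} gives
\[
X_L\cs\CP\cong X_r\cs\CP\cs X_{L'}\cs\CP\cs\CPb,
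\]
and the claim follows by induction. In particular, $X_L$ is ACD whenever all the $X_i$ are.

\medskip

\noindent\textbf{$Y(n;K_1,K_2)$ case:}
If $K$ is a fibered knot of genus $h\geq1$, then $E(n)_K$ has a Lefschetz fibration of genus $2h+n-1$. The manifold $Y(n;K_1,K_2)$ of \cite{FS04} is the fiber sum of two such fibrations, where $K_1$ and $K_2$ have the same genus. To describe the fiber, regard $E(n)$ as the resolved double cover of $S^2\times S^2$ branched along four horizontal and $2n$ vertical spheres. The fiber is obtained from a generic horizontal curve by replacing its two disks in $\nu T$ with Seifert surfaces. The multiplicity two sphere in a singular elliptic fiber meets this surface once, so the surface has simply connected complement. As in the proof of Corollary~\ref{Cor-1}, it has a nonseparating vanishing cycle. Since $E(n)_K\cs\CP\cong2n\,\CP\cs(10n-1)\CPb$ by \cite{CPY}, Theorem~\ref{Thm-3} gives
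\[
Y(n;K_1,K_2)\cs\CP\cong(6n+4h-4)\,\CP\cs(22n+4h-5)\,\CPb .
\]
The same holds for every other gluing of the two fibers. For even $n$ both summands are spin, so neither contains the $(-1)$-sphere needed for Mandelbaum's formula.

\medskip

\noindent\textbf{Rim surgery case:}
Let $F\subset X$ be a closed surface with simply connected exterior $X_0$, and suppose that $F$ has a vanishing cycle $v$ over a curve $c$. Let $T$ be the torus $\partial\nu F|_c$, pushed into $X_0$ along a collar. Rim surgery~\cite{FS97} is knot surgery along $T$ in which $m$ is glued to a meridian of $F$ and $s$ to a lift of $c$. It produces a new surface $F_K\subset X$, which in many cases is not smoothly equivalent to $F$. Both $m$ and $v$ are null-homotopic in $X_0-T$. Hence the image of $\pi_1(\partial\nu T)$ in $\pi_1(X_0-T)$ is generated by the meridian of $T$. Applying Theorem~\ref{Thm-1} to $X_0$, we get a diffeomorphism of pairs
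\[
(X\cs\CP,F_K)\cong(X\cs\CP,F).
\]
Here $v$ is neither $m$ nor $\ell$, and $X_0-T$ is not simply connected. For results of this kind with $\CP\cs\CPb$ in place of $\CP$, see H.~J.~Kim~\cite{Ki}.

\medskip

\noindent\textbf{A torus for which neither orientation works:}
We construct a compact codimension zero submanifold $X\subset E(2)$, containing a regular fiber $T$, with the following properties. The circles $m$ and $s$ are null-homotopic in $X-T$, so the conditions on $\pi_1$ in Theorem~\ref{Thm-1} hold. But if $\Delta_K\neq1$ and $k\geq0$, then there is no diffeomorphism
\[
X_K\cs k\CP\to X\cs k\CP\qquad\text{or}\qquad X_K\cs k\CPb\to X\cs k\CPb
\]
which is the identity on the boundary.

Take $m$ and $s$ to be the two vanishing cycles of a cusp, with disjoint disks $D_m$ and $D_s$. The exterior of $T$ in $E(2)$ is simply connected, so the linear tori spanned by $s,\ell$ and by $m,\ell$ are homologous in it to immersed spheres. Tube the first sphere to $D_m$ and the second to $D_s$. With suitable orientations, we get two immersed disks of relative homological self-intersection $-1+2=1$ and mutual intersection number $0$. Let $X$ be a regular neighborhood of the union of $\nu T$ and these disks. As a plumbing attached to $\nu T$, it is determined by these intersection numbers and by the numbers of positive and negative double points of each kind.

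Now identify $\nu T$ with its mirror image in $\overline{E(2)}$ by reflecting the circle $s$. In $\overline{E(2)}$ the disjoint embedded disks $D_m$ and $D_s$ have self-intersection $+1$. By adding local kinks and making finger moves, we can give them the same double points as the immersed disks above. So $X$ embeds in both $E(2)$ and $\overline{E(2)}$, preserving orientation and taking $T$ to a fiber. A diffeomorphism of either of the two kinds would extend by the identity over one of these closed manifolds, contradicting \eqref{Eq-SW}.

\begin{rem}\label{Rem-open}
Several questions remain. We do not know whether one copy of $\CP$ suffices in Theorem~\ref{Thm-4} when $n=-3$ or $n\leq-5$. In Theorem~\ref{Thm-1} we do not know whether the cyclicity hypothesis can be dropped when $v\neq\pm m$. In that case the image of $\pi_1(\partial\nu T)$ has rank at most one, so the hypothesis is automatic if $\pi_1(W)$ is torsion free. The last example shows that it is not enough for $T$ to be a complex curve in a K\"ahler manifold with boundary. It does not decide the case of a symplectic torus with simply connected complement in a closed symplectic $4$-manifold. Finally, Corollary~\ref{Cor-1} concerns only fiber sums, and we have not settled the question of \cite{CPY} for a general simply connected Lefschetz fibration.
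\end{rem}

\begin{thebibliography}{99}

\bibitem{Ak02}
S.~Akbulut, \emph{Variations on Fintushel--Stern knot surgery on $4$-manifolds}, Turkish J. Math. \textbf{26} (2002), 81--92.

\bibitem{Ak10}
S.~Akbulut, \emph{Knot surgery and Scharlemann manifolds}, arXiv:1011.6274.

\bibitem{Au}
D.~Auckly, \emph{Families of four-dimensional manifolds that become mutually diffeomorphic after one stabilization}, Topology Appl. \textbf{127} (2003), 277--298.

\bibitem{Ba}
R.~\.I.~Baykur, \emph{Dissolving knot surgered $4$-manifolds by classical cobordism arguments}, J. Knot Theory Ramifications \textbf{27} (2018), 1871001; arXiv:1704.04491.

\bibitem{BS}
R.~\.I.~Baykur and N.~Sunukjian, \emph{Round handles, logarithmic transforms and smooth $4$-manifolds}, J. Topol. \textbf{6} (2013), 49--63.

\bibitem{CPY}
H.~Choi, J.~Park and K.-H.~Yun, \emph{On dissolving knot surgery $4$-manifolds under a $\CP$-connected sum}, arXiv:1704.02181.

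\bibitem{FS97}
R.~Fintushel and R.~Stern, \emph{Surfaces in $4$-manifolds}, Math. Res. Lett. \textbf{4} (1997), 907--914.

\bibitem{FS98}
R.~Fintushel and R.~Stern, \emph{Knots, links, and $4$-manifolds}, Invent. Math. \textbf{134} (1998), 363--400.

\bibitem{FS04}
R.~Fintushel and R.~Stern, \emph{Families of simply connected $4$-manifolds with the same Seiberg--Witten invariants}, Topology \textbf{43} (2004), 1449--1467.

\bibitem{Go91}
R.~Gompf, \emph{Sums of elliptic surfaces}, J. Differential Geom. \textbf{34} (1991), 93--114.

\bibitem{Go10}
R.~Gompf, \emph{More Cappell--Shaneson spheres are standard}, Algebr. Geom. Topol. \textbf{10} (2010), 1665--1681.

\bibitem{GS}
R.~Gompf and A.~Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Graduate Studies in Mathematics, vol.~20, Amer. Math. Soc., 1999.

\bibitem{Ki}
H.~J.~Kim, \emph{Knotted surfaces in $4$-manifolds by knot surgery and stabilization}, arXiv:1701.02337.

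\bibitem{Ma}
R.~Mandelbaum, \emph{Irrational connected sums and the topology of algebraic surfaces}, Trans. Amer. Math. Soc. \textbf{247} (1979), 137--156.

\bibitem{Mo}
B.~Moishezon, \emph{Complex surfaces and connected sums of complex projective planes}, Lecture Notes in Mathematics, vol.~603, Springer, 1977.

\bibitem{No}
R.~A.~Norman, \emph{Dehn's lemma for certain $4$-manifolds}, Invent. Math. \textbf{7} (1969), 143--147.

\bibitem{Ta}
M.~Tange, \emph{The link surgery of $S^2\times S^2$ and Scharlemann's manifolds}, Hiroshima Math. J. \textbf{44} (2014), 35--62.

\bibitem{Wall}
C.~T.~C.~Wall, \emph{On simply-connected $4$-manifolds}, J. London Math. Soc. \textbf{39} (1964), 141--149.

\end{thebibliography}

\end{document}
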